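\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\re}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{How slowly can a 3D scatterer of a given size release a wave?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wave scattered by a star-shaped sound-soft obstacle leaves bounded regions exponentially fast. For a general smooth obstacle the classical bound is logarithmic, with constants that depend on the shape. We determine the rate guaranteed by the size of the obstacle alone. Among all compact obstacles in a ball of radius $\re$ in $\R^3$, and for regular data supported at distance $r>\re$ from its centre, the largest local energy left after time $t$ is
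$$(\re/r)^{(1+o(1))\log t/\log\log t}.$$
Finite clouds of balls attain this rate. For data supported outside the convex hull, we obtain the decay $t^{-c/\log\log t}$ for every compact obstacle, and polynomial decay for every smooth one. A single singular point can destroy all polynomial rates, at every distance. The same law gives the exact loss incurred in making an error estimate uniform in time.
\end{abstract}

\section{Introduction and problem setting}
\subsection{Introduction}
Our starting point is the paper of Kachanovska and Savchuk \cite{KS}. They take up a question of P.~Martin about the meaning of a small scatterer in the time domain, and ask whether smallness must involve the observation time as well as the wavelength. For one smooth star-shaped sound-soft particle of size $\re$, they prove that the scattered field decays like $\e^{-\gamma t/\re}$ once the incident wave has passed. They deduce that a point-source model is accurate uniformly in time. They leave open the cases of trapping obstacles \cite[Remark 1]{KS} and of many particles, where the error bounds of \cite{SWY,KS2} depend on the final time.

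These two cases are closely linked. A cloud of particles is a trapping obstacle whose geometry degenerates as the number of particles grows, so one needs a decay rate that does not depend on the shape.

The classical rates do depend on it. Decay is exponential for non-trapping obstacles \cite{Mor,LP,Mel} and for suitable systems of convex bodies \cite{Ika}. It is superalgebraic for smooth data when the resolvent is polynomially bounded \cite{AB}. For an arbitrary smooth obstacle, Burq \cite{B98} proved logarithmic decay. Trapping is also known to be weaker when seen from afar: the resolvent obeys a non-trapping bound if it is cut off beyond some large radius, which depends on the smooth obstacle \cite{B02,CV}. On the other hand, Datchev and Jin \cite{DJ} showed for radial potentials that exponential resolvent growth can be felt far from the trapped set. To our knowledge, the literature contains no decay rate that is uniform over all obstacles of a given size.

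In this paper we show that such a rate exists and compute it, including the constant in the exponent. It is faster than every power of $\log t$ and slower than every power of $t$.

\subsection{Problem setting}
We write $B_\rho=\{x\in\R^3:|x|<\rho\}$, and denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the $L^2$ norm and inner product. An \emph{obstacle} is any compact set $K\subset\R^3$. A \emph{cloud} is a finite, possibly empty, union of pairwise disjoint closed balls.

Let $H_K\ge0$ be the operator $-\Delta$ on $L^2(\R^3\setminus K)$ with form domain $H^1_0(\R^3\setminus K)$, and let $A_K=\sqrt{H_K}$. Functions are extended by zero to $K$. The solution of the sound-soft wave equation with data $(u_0,v_0)$ is
$$u_K(t)=\cos(tA_K)u_0+A_K^{-1}\sin(tA_K)v_0 .$$
We often omit the index $K$. The energy in a set $X$ is
$$E(u(t);X)=\tfrac12\|\nabla u(t)\|^2_{L^2(X)}+\tfrac12\|\partial_tu(t)\|^2_{L^2(X)} .$$
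The total energy is conserved. It controls local $L^2$ norms through Hardy's inequality
\begin{equation}\label{hardy}
\|w\|_{L^2(B_\rho)}\le2\rho\|\nabla w\| .
\end{equation}

Fix $0<\re<r<R$, the shell $\cO=B_R\setminus\overline{B_r}$, and an integer $m\ge6$. As in \cite{KS}, the data are regular and supported away from the scatterer. We call them \emph{admissible} if they are supported in $\cO$ and
\begin{equation}\label{data}
\|u_0\|^2_{H^{m+1}}+\|v_0\|^2_{H^m}\le1 .
\end{equation}
For $K\subset\overline{B_\re}$ we set
$$\cE_K(t)=\sup E(u_K(t');B_R),\qquad \cF_K(t)=\sup\|u_K(t')\|_{L^2(\cO)},$$
where the suprema are over $t'\ge t$ and admissible data. For $t>2R$ the incident wave vanishes in $B_R$, so both quantities measure the scattered field. The second is the far-field quantity of \cite{KS}. Finally, put
$$\Lambda(t)=\frac{\log t}{\log\log t},\qquad t\ge3 .$$

\subsection{Questions studied in the paper}
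\textbf{Question 1. How fast do $\cE_K(t)$ and $\cF_K(t)$ decay if we only know that $K\subset\overline{B_\re}$?}

Theorem \ref{thm:law} gives the exact law. Theorems \ref{thm:hull} and \ref{thm:single} describe what happens for an individual obstacle.

\medskip\noindent
\textbf{Question 2. If one scatterer approximates another with an error bound that grows in time, how large can the error be over all times?}

This is settled in Theorem \ref{thm:error}.

\medskip
Section \ref{sec:decay} treats Question 1, first the upper bounds and then the examples. Section \ref{sec:error} treats Question 2. A classical homogenization lemma is proved in the appendix.

\section{Local energy decay estimates}\label{sec:decay}
Our main result is the following.

\begin{theorem}\label{thm:law}
As $t\to+\infty$,
$$\sup_{K\subset\overline{B_\re}}\cE_K(t)=\Big(\frac\re r\Big)^{(1+o(1))\Lambda(t)},\qquad
\sup_{K\subset\overline{B_\re}}\cF_K(t)=\Big(\frac\re r\Big)^{(1+o(1))\Lambda(t)} .$$
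Both formulas remain true if the suprema are restricted to clouds.
\end{theorem}

The formula has a simple interpretation. Suppose that a trapped wave of bounded frequency is, outside $B_\re$, a multipole of high degree $L$. Its amplitude at radius $r$ is about $(\re/r)^L$. To escape, it must tunnel to a radius of order $L$, which takes a time of about $L^{2L}$. The data therefore give it an energy $(\re/r)^{2L}$, which is still there at time $t$ if $2L\approx\Lambda(t)$. The theorem says that no obstacle does better, and that clouds can support such waves for arbitrarily large $L$.

\begin{theorem}\label{thm:hull}
Let $\mathcal C$ be a compact convex set, $X$ a compact set disjoint from $\mathcal C$, and $\rho>0$. Consider obstacles $K\subset\mathcal C$, and data supported in $X$ that satisfy \eqref{data}.
\begin{enumerate}
\item[(a)] There are $C,c>0$, depending only on $\mathcal C,X,\rho$, such that $E(u_K(t);B_\rho)\le Ct^{-c/\log\log t}$ for $t\ge3$.
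\item[(b)] If $K$ is the closure of an open set with $C^\infty$ boundary and has connected complement, there are $C,\theta>0$, depending also on $K$, such that $E(u_K(t);B_\rho)\le Ct^{-\theta}$ for $t\ge3$.
\end{enumerate}
\end{theorem}

Thus Burq's logarithmic rate improves to a power of $t$ as soon as the data avoid the convex hull. Some condition on the support is necessary, because of the quasimodes carried by stable periodic rays \cite{Ral}. Smoothness cannot be dropped either.

\begin{theorem}\label{thm:single}
There is an obstacle $K\subset B_\re$, consisting of the origin and a sequence of disjoint closed balls accumulating only there, with the following property. For every open ball $O$ outside $\overline{B_\re}$ there is $u_0\in C_c^\infty(O)$ such that the solution with data $(u_0,0)$ satisfies
$$\limsup_{t\to+\infty}t^\theta\|u_K(t)\|_{L^2(O)}=+\infty\qquad\text{for every }\theta>0 .$$
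\end{theorem}

\subsection{Strategy of the proofs and auxiliary notation}
Fix a smooth $\chi:\R^3\to[0,1]$ equal to $1$ on $B_1$ and supported in $B_2$, and let $\chi_\rho=\chi(\cdot/\rho)$. Let $P_J$ be the spectral projector of $A_K$ on an interval $J\subset[0,\infty)$, and set
$$\mu_K(T;\cO)=\sup_{|J|\le1/T}\|\one_\cO P_J\|^2_{L^2\to L^2}.$$

For the upper bounds we estimate $\mu_K$ by separating variables outside $B_\re$, where the obstacle plays no role. The resulting modulus of continuity has the same form as the one found by Isakov and Bushuyev \cite{Isa,Bus} for recovering a near field from a far field at fixed frequency. We pass from $\mu_K$ to time averages by the argument of Strichartz and Last \cite{Str,Las}. We remove the averaging by Huygens' principle, in the manner of \cite{Mor,LP}.

For the lower bounds we prescribe the wave first and find the obstacle afterwards. Clouds can imitate any potential $V\ge0$ \cite{RT,CM}, and a real function $U$ formally solves $(-\Delta+V-k^2)U=0$ for some $V\ge0$ if $(\Delta+k^2)U$ has the sign of $U$. For nonnegative functions this idea is familiar in relaxed shape optimization \cite{CD}. The main step is to extend a multipole of arbitrarily high degree into a ball under this sign condition, at a \emph{fixed} frequency and with a small loss of amplitude. Suppressing radiation by cancelling low multipoles is a known design principle for optical cavities \cite{JFMJ}.

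In Sections \ref{sec:spectral} and \ref{sec:time}, all constants are independent of the obstacle $K\subset\overline{B_\re}$.

\subsection{Behaviour of the spectral projectors in the shell}\label{sec:spectral}
\begin{proposition}\label{prop:spectral}
There are $C,c>0$ such that, for $\omega\ge0$, $T\ge1$ and $J=[\omega,\omega+1/T]$,
\begin{equation}\label{high}
\|\one_\cO P_J\|^2\le C\big(T^{-1}+\e^{-c\omega}\big).
\end{equation}
Moreover, for each $\kappa\in(0,1)$ there are $C,T_0$ such that
\begin{equation}\label{modulus}
\mu_K(T;\cO)\le C(\re/r)^{\kappa^2\Lambda(T)},\qquad T\ge T_0 .
\end{equation}
\end{proposition}

The proof uses two lemmas.

\subsubsection{Low frequencies}
\begin{lemma}\label{lem:low}
There are $z_0,C>0$ such that $\|\one_{B_R}(H-z)^{-1}\one_{B_R}\|\le C$ whenever $\Im z>0$ and $|z|\le z_0$.
\end{lemma}

\begin{proof}
Write $z=\lambda^2$ with $\Im\lambda>0$ and $|\lambda|\le1$. Let $f$ vanish outside $B_R$, and put
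$$w=(H-z)^{-1}f,\qquad N=\|w\|_{H^1(B_{2R})},\qquad g=[\Delta,\chi_R]w .$$
Then $\|g\|\le CN$ and $(1-\chi_R)w=\mathcal R_0(\lambda)g$, where $\mathcal R_0(\lambda)$ is convolution with $\e^{i\lambda|x|}/(4\pi|x|)$. The function $w_0=\chi_Rw+\mathcal R_0(0)g$ satisfies $-\Delta w_0=f+z\chi_Rw$ outside $K$. The kernel of $\mathcal R_0(\lambda)-\mathcal R_0(0)$ and its gradient are bounded by $|\lambda|$, so
$$\|w-w_0\|_{H^1(B_{2R})}\le C|\lambda|N .$$
The function $w_1=w_0+\chi_R(w-w_0)$ equals $w$ in $B_R$ and is a Newtonian potential near infinity. It can therefore be used as a test function in the equation for $w_0$. With \eqref{hardy}, this gives $\|\nabla w_1\|\le C(\|f\|+|\lambda|N)$. Hence $N\le C\|f\|+C|\lambda|N$, and the last term is absorbed for small $|\lambda|$.
\end{proof}

\subsubsection{Estimates for the radial equation}
\begin{lemma}\label{lem:ode}
Let $\omega>0$, $\nu\ge0$, and let $y\in H^2(\re,\infty)$ solve
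\begin{equation}\label{ode}
-y''+(\nu^2s^{-2}-\omega^2)y=F .
\end{equation}
Put $D=\omega^{-2}\|F\|\,\|y'\|+\omega^{-2}\|F\|^2$, with norms in $L^2(\re,\infty)$. The following bounds hold with constants independent of $\omega,\nu,y$.
\begin{enumerate}
\item[(i)] In all cases, $\|y\|^2_{L^2(r,R)}\le C\big(1+\frac{2\nu}{\omega r}\big)^{2\nu+2}D$.
\item[(ii)] Fix $b<r$. If $\nu\le b\omega$, then $\|y\|^2_{L^2(r,R)}\le CD$.
\item[(iii)] Fix $\sigma\in(\re,r]$, $\kappa\in(0,1)$ and $b>\sigma^2/(\re\sqrt{1-\kappa^2})$. If $\nu\ge b\omega$, then
$$\|y\|^2_{L^2(r,R)}\le CD+C(\re/\sigma)^{2\kappa\nu}\|y\|^2 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Both $y$ and $y'$ tend to zero at infinity.

(i) Let $p=(\omega^2+\nu^2s^{-2})^{1/2}$ and $e_+=|y'|^2+p^2|y|^2$. Using $\nu\le sp$, we find
$$-e_+'=-\frac{4\nu^2}{s^2}\Re(y\overline{y'})+\frac{2\nu^2}{s^3}|y|^2+2\Re(F\overline{y'})
\le(2\nu+2)\frac{\nu}{s^2p}\,e_++2|F||y'| .$$
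Moreover,
$$\int_r^\infty\frac{\nu\,ds}{s^2p}=\operatorname{arsinh}\frac{\nu}{\omega r}\le\log\Big(1+\frac{2\nu}{\omega r}\Big).$$
Apply Gronwall's inequality from infinity, and use $\omega^2|y|^2\le e_+$.

(ii) The function $e_-=|y'|^2+(\omega^2-\nu^2s^{-2})|y|^2$ satisfies $e_-'=2\nu^2s^{-3}|y|^2-2\Re(F\overline{y'})$. Hence, for every $s_0>\re$,
\begin{equation}\label{virial}
e_-(s_0)+2\nu^2\int_{s_0}^\infty s^{-3}|y|^2\,ds\le2\omega^2D .
\end{equation}
If $\nu\le b\omega$ and $s_0\ge r$, then $e_-(s_0)\ge(1-b^2/r^2)\omega^2|y(s_0)|^2$. This proves (ii).

(iii) The claim is trivial for bounded $\nu$, so let $\nu$ be large. We use an Agmon estimate on $I=(\re,\sigma^2/\re)$. Define $\kappa_2>\kappa$ by $1-\kappa_2^2=\sigma^4/(\re b)^2$, and fix $\kappa_1\in(\kappa,\kappa_2)$. On $I$ we have $\nu^2s^{-2}-\omega^2\ge\kappa_2^2\nu^2s^{-2}$. The weight
$$w(s)=\min\Big(\frac s\re,\frac{\sigma^2}{\re s}\Big)^{\kappa_1\nu}-1$$
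vanishes at both ends of $I$, and $|w'|=\kappa_1\nu(w+1)/s$. Multiplying \eqref{ode} by $w^2\bar y$ and integrating over $I$ gives
$$\nu^2\int_Is^{-2}\big(\kappa_2^2w^2-\kappa_1^2(w+1)^2\big)|y|^2\,ds\le\|wF\|_{L^2(I)}\|wy\|_{L^2(I)} .$$
Since $\kappa_1<\kappa_2$, it follows that $\|wy\|_{L^2(I)}\le C\|y\|+C\nu^{-2}\|wF\|_{L^2(I)}$.

Now $w\le(\sigma/\re)^{\kappa_1\nu}$ on $I$, and $w\ge c(\sigma/\re)^{\kappa_1\nu}$ on $[\sigma-1/\nu,\sigma]$. So the latter interval contains a point $s_0$ with
$$|y(s_0)|^2\le C\nu(\re/\sigma)^{2\kappa_1\nu}\|y\|^2+C\nu^{-3}\|F\|^2\le C(\re/\sigma)^{2\kappa\nu}\|y\|^2+CD .$$
Use \eqref{virial} at this point, together with $-e_-(s_0)\le\nu^2\re^{-2}|y(s_0)|^2$, and divide by $\nu^2\ge b^2\omega^2$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:spectral}}
Suppose first that $\omega\ge1/T$, and let $\psi=P_J\psi$ with $\|\psi\|=1$. Then
$$\|(H-\omega^2)\psi\|\le3\omega/T,\qquad\|\nabla\psi\|\le2\omega .$$
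For $s=|x|>\re$, expand $\psi=s^{-1}\sum_ny_n(s)Y_n(x/s)$ in orthonormal spherical harmonics. If $Y_n$ has degree $l$, then $y_n$ solves \eqref{ode} with $\nu^2=l(l+1)$. Integration by parts gives $\int_\re^\infty|y_n'|^2\le\int_\re^\infty s^2|(y_n/s)'|^2$, so $\sum_n\|y_n'\|^2\le4\omega^2$. Consequently
$$\sum_n\|y_n\|^2\le1,\qquad\sum_nD_n\le\frac{15}T,\qquad\|\psi\|^2_{L^2(\cO)}=\sum_n\|y_n\|^2_{L^2(r,R)} .$$

\emph{Proof of \eqref{high}.} We may assume $\omega\ge1$. In Lemma \ref{lem:ode}(iii), take $\sigma$ so close to $\re$, and $\kappa$ so small, that some $b<r$ is allowed. Use (ii) for $\nu\le b\omega$ and (iii) for $\nu>b\omega$, and sum over $n$.

\emph{Proof of \eqref{modulus}.} Every negative power of $T$ is eventually smaller than the right-hand side of \eqref{modulus}. Put $\omega_0=\sqrt{z_0}/2$. If $\omega\le\omega_0$, let $\eta=(\omega+1/T)^2-\omega^2$. For large $T$ and $f\in L^2(\cO)$, the spectral theorem and Lemma \ref{lem:low} give
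$$\|P_Jf\|^2\le2\eta\,\big|\big((H-\omega^2-i\eta)^{-1}f,f\big)\big|\le CT^{-1}\|f\|^2 .$$
If $\omega\ge C'\Lambda(T)$ with $C'$ large, then \eqref{high} suffices.

It remains to consider $\omega_0\le\omega\le C'\Lambda(T)$. Fix $b$ as in Lemma \ref{lem:ode}(iii), now with $\sigma=r$ and the given $\kappa$. The modes with $\nu\ge\max(b\omega,\kappa\Lambda(T)/2)$ contribute at most $C/T+C(\re/r)^{\kappa^2\Lambda(T)}$. For the others we use (i). The factor $(1+2\nu/(\omega r))^{2\nu+2}$ is at most $\e^{C\Lambda(T)}=T^{o(1)}$ if $\nu<b\omega$, and at most $T^{\kappa+o(1)}$ if $\nu<\kappa\Lambda(T)/2$. These modes thus contribute at most $T^{\kappa-1+o(1)}$. \qed

\subsection{From the spectral projectors to the time domain}\label{sec:time}
\begin{proposition}\label{prop:time}
Let $\re<r'<r$ and $\cO'=B_{2R}\setminus\overline{B_{r'}}$. Then
$$\cE_K(t)+\cF_K(t)\le C\mu_K(t;\cO'),\qquad t\ge8R .$$
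\end{proposition}

In this subsection we write $\mu(T)=\mu_K(T;\cO')$ and $N(t)=\|u(t)\|_{H^1(B_{2R})}+\|\partial_tu(t)\|_{L^2(B_{2R})}$.

\begin{lemma}\label{lem:average}
Let $g$ be a Borel function with $|g(\omega)|^2\le\omega^{-2}(1+\omega^2)^{-1}$. For $f\in L^2(\cO')$ and $\rho,T>0$,
$$\frac1T\int_{-T}^T\|g(A)\e^{itA}f\|^2_{L^2(B_\rho)}\,dt\le C\rho^3\mu(T)\|f\|^2 .$$
\end{lemma}

\begin{proof}
We have $\omega^{-2}(1+\omega^2)^{-1}=\int_0^\infty(1-\e^{-\tau})\e^{-\tau\omega^2}d\tau$, and the Dirichlet heat kernel is bounded by the free one. So $S=\one_{B_\rho}g(A)$ extends to a Hilbert--Schmidt operator, with
$$\|S\|^2_{HS}\le|B_\rho|\int_0^\infty(1-\e^{-\tau})(4\pi\tau)^{-3/2}d\tau\le C\rho^3 .$$
Let $P_n=P_{[n/T,(n+1)/T)}$ and $f_n(t)=S\e^{itA}P_nf$. Choose a Schwartz function $\zeta\ge\one_{[-1,1]}$ whose Fourier transform is supported in $(-1,1)$. Then $\int\zeta(t/T)(f_n(t),f_{n'}(t))\,dt=0$ for $|n-n'|\ge2$. The average in the statement is therefore at most
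$$C\sum_n\|SP_n\|^2\|P_nf\|^2\le C\mu(T)\|f\|^2\sum_n\|SP_n\|_{HS}^2=C\mu(T)\|f\|^2\|S\|^2_{HS}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:restart}
Let $u$ have data in $H^1\times L^2$ supported in $\cO$, and let $s\ge4R$. There is a solution $\tilde u$ of the obstacle problem on $[s,\infty)$ that equals $u$ in $B_{2R}$ for all $t\ge s$. Its data at time $s$ are supported in $\overline{B_{6R}}$ and have $H^1\times L^2$ norm at most $CG(s)$, where
$$G(s)=N(s)+\int_{s-4R}^sN(\tau)\,d\tau .$$
\end{lemma}

\begin{proof}
The function $(1-\chi_R)u$ solves the free wave equation with zero data and source $F=[\Delta,\chi_R]u$. This source is supported in $B_{2R}$, and $\|F(\tau)\|\le CN(\tau)$. Let $z$ be the part of Duhamel's integral coming from $0\le\tau\le s-4R$. By the strong Huygens principle, $z$ vanishes in $B_{2R}$ for $t\ge s$, so it solves the obstacle problem for these times.

Put $\tilde u=u-z$. At time $s$ it is the sum of $\chi_Ru$ and of Duhamel's integral over $[s-4R,s]$. Finite speed of propagation and the free energy estimate complete the proof.
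\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:time}]
Since the data vanish near $K$, we have $u_0=(1+H)^{-2}(1-\Delta)^2u_0$, and likewise for $v_0$. Lemma \ref{lem:average} then applies to $u$, $\partial_tu$ and $\partial_t^2u=-Hu$. Caccioppoli's inequality bounds $\|\nabla u\|_{L^2(B_{2R})}$ by the $L^2(B_{3R})$ norms of $u$ and $Hu$. Hence
\begin{equation}\label{Gaverage}
\frac1t\int_{t/2}^tG(s)^2ds\le\frac Ct\int_0^tN(s)^2ds\le C\mu(t)\big(\|u_0\|_{H^4}^2+\|v_0\|_{H^4}^2\big).
\end{equation}
Conservation of energy for $\tilde u$ gives $E(u(t);B_R)\le CG(s)^2$ for all $s\in[t/2,t]$. Averaging in $s$ yields $E(u(t);B_R)\le C\mu(t)$.

Next let $h\in C_c^\infty(\cO')$ and $w(s)=A^{-1}\sin((s-t)A)h$. The quantity $(\tilde u,\partial_sw)-(\partial_s\tilde u,w)$ is conserved, and at time $t$ it equals $(u(t),h)$. So for $s\in[t/2,t]$,
$$|(u(t),h)|\le CG(s)\big(\|w(s)\|_{L^2(B_{6R})}+\|\partial_sw(s)\|_{L^2(B_{6R})}\big).$$
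Average in $s$, and use the Cauchy--Schwarz inequality, \eqref{Gaverage}, and Lemma \ref{lem:average} with $f=(1-\Delta)h$. We obtain $|(u(t),h)|\le C\mu(t)\|h\|_{H^2}$.

As $m\ge6$, the same bound holds for the solution $\partial_t^2u$, which equals $\Delta u$ in $\cO'$. By interior elliptic regularity,
$$\|u(t)\|_{L^2(\cO)}\le C\big(\|u(t)\|_{H^{-2}(\cO')}+\|\Delta u(t)\|_{H^{-2}(\cO')}\big)\le C\mu(t).$$
Since $\mu$ is nonincreasing, we may take the supremum over later times.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{thm:law}, and of Theorem \ref{thm:hull}}
Combine Proposition \ref{prop:time} with \eqref{modulus} for the shell $\cO'$. As $\kappa<1$ and $r'<r$ are arbitrary, the upper bounds in Theorem \ref{thm:law} follow.

In Theorem \ref{thm:hull}, each point of $X$ lies outside some closed ball containing $\mathcal C$. By a partition of unity and a translation, we may thus assume that $\mathcal C\subset\overline{B_\re}$, that $X\subset\cO$, and that the energy is measured in $B_R$. Part (a) is then a consequence of the bound just proved.

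For (b) we use Burq's theorem \cite{B98}: for such $K$, the operator $\one_{B_{2R}}(H-\lambda^2)^{-1}\one_{B_{2R}}$ extends continuously from $\Im\lambda>0$ to real $\lambda\ge\omega_0$, where its norm is at most $C\e^{C\lambda}$. By Stone's formula, and by Lemma \ref{lem:low} for $\omega\le\omega_0$,
\begin{equation}\label{burq}
\|\one_{\cO'}P_{[\omega,\omega+1/T]}\|^2\le C'\e^{C'\omega}/T
\end{equation}
for large $T$. Use \eqref{burq} when $\omega\le(\log T)/(2C')$, and \eqref{high} otherwise. This gives $\mu_K(T;\cO')\le CT^{-\theta}$ for some $\theta>0$, and Proposition \ref{prop:time} concludes the proof. \qed

\subsection{Construction of slowly decaying waves}
\subsubsection{Clouds, potentials and the sign condition}
Let $K_0$ be a cloud and $B'$ an open ball with $\overline{B'}\cap K_0=\emptyset$. For $0\le V\in C_c^\infty(B')$, put $H_V=H_{K_0}+V$ and $A_V=\sqrt{H_V}$. The next lemma is classical \cite{RT,CM}; Appendix \ref{app} contains a proof.

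\begin{lemma}\label{lem:hom}
Fix $t\in\R$ and $f\in L^2(\R^3\setminus K_0)$.
\begin{enumerate}
\item[(a)] There are clouds $K_n\subset B'$ such that $\cos(tA_{K_0\cup K_n})f\to\cos(tA_V)f$ in $L^2$.
\item[(b)] If $0\notin K_0$ and $K_n\subset\overline{B_{\rho_n}}$ are compact sets with $\rho_n\to0$, then $\cos(tA_{K_0\cup K_n})f\to\cos(tA_{K_0})f$ in $L^2$.
\end{enumerate}
\end{lemma}

We say that a real continuous function $U$ satisfies the \emph{sign condition} if, in the sense of distributions,
$$(\Delta+k^2)U\ge0\ \text{ on }\{U>0\},\qquad(\Delta+k^2)U\le0\ \text{ on }\{U<0\}.$$
Nothing is required on the zero set of $U$.

\begin{lemma}\label{lem:sign}
Let $U\in H^1(B')\cap C(B')$ satisfy the sign condition, and suppose that $F=(\Delta+k^2)U$ has compact support in $B'$. Then $F$ lies in the $H^{-1}(\R^3)$-closure of $\{VU:0\le V\in C_c^\infty(B')\}$.
\end{lemma}

\begin{proof}
This set is a convex cone. By the Hahn--Banach theorem, it suffices to show that $\langle F,\phi\rangle\ge0$ for every real $\phi\in H^1(\R^3)$ with $\phi U\ge0$ a.e.\ in $B'$. After truncating $\phi$ and multiplying it by a cutoff, we may assume that it is bounded and compactly supported in $B'$.

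Let $\zeta:[0,\infty)\to[0,1]$ be smooth, nondecreasing, Lipschitz, and zero near $0$. The function $\phi\,\zeta(|U|)$ has compact support in $\{U\ne0\}$ and has the sign of $U$. Therefore
$$0\le\langle F,\phi\,\zeta(|U|)\rangle=\int\zeta(|U|)\big(k^2U\phi-\nabla U\cdot\nabla\phi\big)-\int|\phi|\,\zeta'(|U|)\,|\nabla U|^2 .$$
So the first integral is nonnegative. Let $\zeta\to\one_{(0,\infty)}$ pointwise. Since $\nabla U=0$ a.e.\ on $\{U=0\}$, that integral tends to $\langle F,\phi\rangle$.
\end{proof}

\subsubsection{Extension of oscillating boundary data into a ball}
Near the equator of the unit sphere we use longitude, latitude and depth:
$$x=(1-d)(\cos\vartheta\cos\varphi,\ \cos\vartheta\sin\varphi,\ \sin\vartheta).$$
Fix a nonzero $\beta\in C_c^\infty((-0.1,0.1)^2)$ with $0\le\beta\le1$. Let $0<\delta\le1/20$, let $M\ge\pi/\delta$ be an integer, and put $h=\pi/M$. We consider boundary data
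\begin{equation}\label{windows}
g_\xi=\sum_{i\in\mathbb Z/2M\mathbb Z}\ \sum_{|j|\le\delta/h}\xi_{ij}\,\beta\Big(\frac\varphi h-i,\frac\vartheta h-j\Big),\qquad\xi_{ij}\in[-1,1].
\end{equation}
The terms have disjoint supports, which we call \emph{windows}.

\begin{lemma}\label{lem:extension}
There is an absolute constant $C_0$ with the following property. Let $k\ge C_0/\delta$. Let $v$ be a real solution of $(\Delta+k^2)v=0$ in a shell $1<|x|<\rho$, smooth up to the boundary, with $v=g_\xi$ on $\partial B_1$. Then $v$ extends to a continuous function $U\in H^1(B_\rho)$ that satisfies the sign condition and
$$\sup_{B_1}|U|\le C_\delta\big(M+\|\nabla v\|_{L^\infty(\partial B_1)}\big)\e^{C_0\delta M}.$$
\end{lemma}

Note that $k$ does not depend on $M$, and that the exponent $C_0\delta$ can be made small.

\begin{proof}
\emph{Step 1: two disjoint networks.} We join the positive windows to a northern reservoir and the negative windows to a southern one. Let $N_+\subset B_1$ be the union of the following open sets:
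\begin{align*}
&\text{cells, for }\xi_{ij}>0:&&-0.2<\varphi/h-i<0.4,\quad|\vartheta/h-j|<0.2,\quad0<d<h;\\
&\text{channels, for all }i:&&0.3<\varphi/h-i<0.4,\quad-2\delta<\vartheta<3\delta,\quad0<d<h;\\
&\text{the reservoir}:&&2\delta<\vartheta<8\delta,\quad0<d<6\delta .
\end{align*}
Let $N_-$ be the union of:
\begin{align*}
&\text{cells, for }\xi_{ij}<0:&&-0.4<\varphi/h-i<0.2,\quad|\vartheta/h-j|<0.2,\quad0<d<h;\\
&\text{channels, for all }i:&&-0.4<\varphi/h-i<-0.3,\quad-3\delta<\vartheta<2\delta,\quad0<d<h;\\
&\text{the reservoir}:&&-8\delta<\vartheta<-2\delta,\quad0<d<6\delta .
\end{align*}
The sets $N_\pm$ are disjoint and connected. They satisfy an exterior cone condition, so the Dirichlet problems below have solutions continuous up to the boundary. We describe the construction in $N_+$; the one in $N_-$ is symmetric. In Steps 2 and 3, the constants $c,C$ are absolute.

\emph{Step 2: a subsolution with positive slope at the windows.} Let $S=\{4\delta<\vartheta<6\delta,\ 2\delta<d<4\delta\}$, and let $G_+\in H^1_0(N_+)$ solve $-\Delta G_+=\one_S$. By the maximum principle, $0\le G_+\le1$. Each $x\in S$ is the centre of a ball of radius $c\delta$ contained in $N_+$. Comparison with the Green function of this ball gives $G_+\ge c\delta^2$ on $S$. Hence
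$$(\Delta+k^2)G_+\ge0\quad\text{in }N_+$$
if $k\ge C_0/\delta$ and $C_0$ is large.

Let $p$ belong to a window with $\xi_{ij}>0$, and let $p'=(1-h/100)p$. The ball with centre $p'$ and radius $h/100$ lies in the corresponding cell and touches the sphere at $p$. We can join $p'$ to $S$, through the cell, a channel and the reservoir, by a path of length at most $C\delta$ that stays at distance at least $ch$ from $\partial N_+$. Cover this path by a chain of at most $C\delta M$ balls whose radius is a small multiple of $h$. Since $G_+$ is nonnegative and superharmonic, the mean value inequality passes a lower bound from each ball to the next, at the cost of a constant factor. Thus $G_+(p')\ge c\delta^2\e^{-C\delta M}$. As $G_+$ is harmonic in the touching ball, Harnack's inequality there yields
\begin{equation}\label{hopf}
\partial_dG_+(p)\ge c\delta^2\e^{-C\delta M}.
\end{equation}

\emph{Step 3: gluing.} Let $Q_+$ be harmonic in $N_+$, equal to $\max(g_\xi,0)$ on $\partial N_+\cap\partial B_1$ and to zero on the rest of $\partial N_+$. These boundary values have a Lipschitz extension, so $Q_+\in H^1(N_+)$. We have $0\le Q_+\le1$. Boundary Schauder estimates at scale $h$ give $|\nabla Q_+|\le CM$ on the positive windows. Define $G_-$ and $Q_-$ in the same way, using $\max(-g_\xi,0)$, and extend all four functions by zero to $B_1$. Set
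$$U=(Q_++\lambda G_+)-(Q_-+\lambda G_-)\ \text{ in }B_1,\qquad U=v\ \text{ outside }B_1,$$
with $\lambda>0$. The two traces on the sphere agree, so $U$ is continuous and belongs to $H^1(B_\rho)$.

The sign condition holds in $N_\pm$ by Step 2, and outside $\overline{B_1}$ because $v$ is a solution. The only other points where $U\ne0$ lie in the windows. Near a point of the sphere where $g_\xi>0$, the singular part of $\Delta U$ is the surface measure with density
$$\partial_{|x|}v+\partial_dQ_++\lambda\,\partial_dG_+ .$$
By \eqref{hopf}, this is nonnegative for $\lambda=C\delta^{-2}(M+\|\nabla v\|_{L^\infty(\partial B_1)})\e^{C\delta M}$. The negative windows are treated in the same way.
\end{proof}

\subsubsection{Waves without low multipoles}
Fix a cloud $K_0\subset B_\re$ and concentric open balls $B\Subset B'\Subset B_\re\setminus K_0$. Let $a$ be the radius of $B$. Fix $\delta\in(0,1/20]$ and put $k=C_0/(\delta a)$. Transfer the functions \eqref{windows} to $\partial B$ by translation and dilation.

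Let $u_\xi$ be the outgoing solution of
$$(\Delta+k^2)u_\xi=0\ \text{ outside }K_0\cup\overline B,\qquad u_\xi=g_\xi\ \text{ on }\partial B,\qquad u_\xi=0\ \text{ on }\partial K_0,$$
and let $v_\xi=\Re u_\xi$. The domain and the frequency are fixed, so well-posedness \cite{CK} and elliptic regularity give
\begin{equation}\label{apriori}
\|u_\xi\|_{C^1(B_R\setminus(K_0\cup\overline B))}\le C\|g_\xi\|_{C^3}\le CM^3 .
\end{equation}
For $|x|\ge\re$, the function $u_\xi$ is a series in the multipoles $h_l(k|x|)Y(x/|x|)$, where $h_l$ is the spherical Hankel function of the first kind and $Y$ is a spherical harmonic of degree $l$. We say that $\xi$ has \emph{order $L$} if no term with $l<L$ occurs. Below, constants may depend on the objects just fixed, but not on $L,M,\xi$.

\begin{proposition}\label{prop:trap}
There is $C_1$ such that, for any fixed $C_2$, the following holds for all large $L$. Let $L\le M\le10L$, and let $\xi$ have order $L$. Let $f\in C_c^\infty(B_R\setminus\overline{B_\re})$ be real, with $\|f\|\le1$ and $\gamma:=|(f,v_\xi)|\ge\e^{-C_2L}$. Put $\alpha=\gamma L^{-C_1}\e^{-C_0\delta M}$.
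\begin{enumerate}
\item[(a)] There are a cloud $K_1\subset B'$ and a time $t\ge L^{(2-2\delta)L}$ with $|(\cos(tA_{K_0\cup K_1})f,f)|\ge\alpha^2$.
\item[(b)] If $\gamma\ge L^{C_1}(\re/R)^L$, there are also a cloud $K_1\subset B'$ and a time $t\ge L^{(2-2\delta)L}$ with $\|\cos(tA_{K_0\cup K_1})f\|_{L^2(B_R)}\ge\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: decay of the multipoles.} By \cite[\S10.49(iv)]{DLMF}, for $z>0$,
$$|zh_l(z)|^2=\sum_{j=0}^lc_jz^{-2j},\qquad c_j=\frac{(2j)!\,(l+j)!}{4^j(j!)^2(l-j)!}.$$
For $1\le j\le l$ we have $c_j/c_{j-1}\ge l(l-j+1)/2$, and hence $c_{l-j}\le c_l(2/l)^j/j!$. So $|zh_l(z)|^2$ is nonincreasing and lies between $c_lz^{-2l}$ and $c_lz^{-2l}\e^{2z^2/l}$. It follows that $I(s)=\int_{|x|=s}|u_\xi|^2dS$ is nonincreasing for $s\ge\re$. With \eqref{apriori}, we also get
\begin{equation}\label{tail}
I(s)\le CL^6(\re/s)^{2L}\e^{2k^2s^2/L}.
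\end{equation}
Put $T=L^{(2-\delta)L}$. Taking $s=L$ in \eqref{tail} gives
\begin{equation}\label{flux}
T\,I(L)\le L^{-\delta L}\e^{CL}.
\end{equation}

\emph{Step 2: a quasimode.} Extend $v_\xi$ into $B$ by Lemma \ref{lem:extension}, after rescaling, and by zero into $K_0$. Call the result $U$, and put $\Psi=\chi_TU\in H^1_0(\R^3\setminus K_0)$. Then $|(f,\Psi)|=\gamma$. For $\re\le\rho\le L$ we have $\|\Psi\|^2_{L^2(|x|>\rho)}\le LI(\rho)+2TI(L)$. Therefore
\begin{equation}\label{size}
\|\Psi\|\le L^C\e^{C_0\delta M},\qquad\|\Psi\|_{L^2(|x|>R)}\le L^C(\re/R)^L .
\end{equation}
The distribution $F=(\Delta+k^2)U$ in $B'$ is supported in $\overline B$. Outside $K_0$,
$$(-\Delta+V-k^2)\Psi=(VU-F)-[\Delta,\chi_T]v_\xi .$$
By Caccioppoli's inequality, the commutator has $L^2$ norm at most $CT^{-1}(TI(L))^{1/2}$. By Lemma \ref{lem:sign}, we can choose $V\ge0$ so that $VU-F$ is as small as we wish in $H^{-1}$. Since $V\ge0$, the form norm of $H_V$ dominates the $H^1$ norm. Using \eqref{flux}, we obtain a potential $V$ with
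\begin{equation}\label{quasi}
\big\|(A_V^2-k^2)(1+A_V^2)^{-1/2}\Psi\big\|\le T^{-1}L^{-\delta L/3},
\quad\text{and hence}\quad\|(A_V-k)\Psi\|\le CT^{-1}L^{-\delta L/3}.
\end{equation}
Note that $L^{-\delta L/3}=o(\gamma)$. Put $\alpha_0=\gamma/\|\Psi\|\le1$. By \eqref{size}, $\alpha_0\ge3\alpha$ if $C_1$ is large, and $\alpha_0\ge\e^{-CL}$.

\emph{Step 3: proof of (a).} Let $P$ be the spectral projector of $A_V$ on $[k-1/T,k+1/T]$. By \eqref{quasi}, $\|(1-P)\Psi\|=o(\gamma)$, so $\|Pf\|\ge(1-o(1))\alpha_0$. The function $\Phi(y)=(2/y)^2\sin^2(y/2)$ is nonnegative and exceeds $0.9$ on $[-1,1]$. Hence
$$\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)\cos(kt)\,(\cos(tA_V)f,f)\,dt
=\frac12\sum_\pm\big(\Phi(T(A_V\pm k))f,f\big)\ge\frac{\alpha_0^2}3 .$$
The times $|t|\le\alpha_0^2T/12$ contribute at most $\alpha_0^2/6$. So there is $t\ge\alpha_0^2T/12\ge L^{(2-2\delta)L}$ with
$$|(\cos(tA_V)f,f)|\ge\alpha_0^2/6>\alpha^2 .$$
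Lemma \ref{lem:hom}(a), applied at this fixed time, replaces $V$ by a cloud.

\emph{Step 4: proof of (b).} Choose $t\in[T/2,T]$ with $\cos(kt)=1$. By \eqref{quasi},
$$\|\cos(tA_V)\Psi-\Psi\|\le T\|(A_V-k)\Psi\|=o(\gamma).$$
Thus $|(\cos(tA_V)f,\Psi)|\ge(1-o(1))\gamma$. By \eqref{size} and the assumption in (b), the region $|x|>R$ contributes $o(\gamma)$ to this product if $C_1$ is large. Hence $\|\cos(tA_V)f\|_{L^2(B_R)}\ge\alpha_0/2>\alpha$, and we apply Lemma \ref{lem:hom}(a) again.
\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{thm:law}}
Choose $a<\re$ and $r_1\in(r,R)$ with $a/r_1>\re/R$. Take $K_0=\emptyset$, $B=B_a$, $M=L$, and
$$\xi_{i0}=(-1)^i,\qquad\xi_{ij}=0\quad\text{for }j\ne0 .$$
The function $g_\xi$ changes sign under the rotation $\varphi\mapsto\varphi+\pi/L$. So it contains only azimuthal frequencies that are odd multiples of $L$, and $\xi$ has order $L$.

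Let $Y=\cos^L\vartheta\,\cos(L\varphi)$, a spherical harmonic of degree $L$. On the window $(i,0)$ we have $(-1)^iY\ge1/2$, so $\int_{\mathbb S^2}g_\xi Y\ge c/L$. By separation of variables and the large-order asymptotics of Hankel functions \cite[\S10.19(i)]{DLMF},
$$\int_{\mathbb S^2}v_\xi(s\,\cdot)\,Y=\Re\frac{h_L(ks)}{h_L(ka)}\int_{\mathbb S^2}g_\xi Y=(1+o(1))\Big(\frac as\Big)^{L+1}\int_{\mathbb S^2}g_\xi Y,$$
uniformly for $s\in[r,r_1]$.

Fix a nonzero $\zeta\in C_c^\infty(r,r_1)$ with $\zeta\ge0$. The $H^{m+1}$ norm of $\zeta(|x|)Y(x/|x|)$ is $O(L^{m+1})$. Let $f$ be this function divided by its $H^{m+1}$ norm. Then $\gamma\ge L^{-C}(a/r_1)^L$, so both parts of Proposition \ref{prop:trap} apply.

The function $\cos(tA)f$ equals $u(t)$ for the admissible data $(f,0)$, and $\partial_tu(t)$ for the admissible data $(0,f)$. Therefore the suprema over clouds of $\cF_K$ and $\cE_K$, at time $L^{(2-2\delta)L}$, are both at least
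$$L^{-C}\big(\e^{-C_0\delta}a/r_1\big)^{2L}.$$
Given a large $t$, take the least $L$ with $L^{(2-2\delta)L}\ge t$. Then $2L=(1+o(1))\Lambda(t)/(1-\delta)$, and $\cE_K,\cF_K$ are nonincreasing. Since $C_0$ is absolute, we conclude by letting first $t\to\infty$, and then $\delta\to0$, $a\to\re$ and $r_1\to r$. \qed

\subsection{Proof of Theorem \ref{thm:single}}
\textbf{Adding a trap to a given cloud.} Let $K_0\subset B_\re$ be a cloud, let $B'\Subset B_\re\setminus K_0$ and $O\Subset\R^3\setminus\overline{B_\re}$ be open balls, and let $n\ge1$. We claim that there are a cloud $K_1\subset B'$, a time $t\ge n$ and $f\in C_c^\infty(O)$ with
\begin{equation}\label{claim}
\|f\|_{H^n}=1,\qquad|(\cos(tA_{K_0\cup K_1})f,f)|>t^{-1/n}.
\end{equation}

Take $R$ with $O\Subset B_R$. Let $B$ be concentric with $B'$ and of half its radius, and set $\delta=1/20$ and $M=10L$. There are at least $2\delta M^2/\pi>2L^2$ coefficients $\xi_{ij}$, while having order $L$ amounts to $2L^2$ real linear conditions. So some $\xi$ with $\max|\xi_{ij}|=1$ has order $L$.

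We need a lower bound for $v_\xi$ in $O$. As the windows are disjoint,
$$\|g_\xi\|_{L^2(\partial B)}\ge c/M,\qquad\|\nabla g_\xi\|_{L^2(\partial B)}\le CM\|g_\xi\|_{L^2(\partial B)} .$$
Hence at least half of the norm of $g_\xi$ is carried by spherical harmonics, about the centre of $B$, of degree at most $CM$. In $B'\setminus\overline B$, the corresponding components of $v_\xi$ solve the radial equation \eqref{ode} with $F=0$, $\omega=k$ and $\nu\le CM$. By Gronwall's inequality, $|y'|^2+M^2|y|^2$ varies by a factor of at most $\e^{CM}$ across this shell. Thus $\|v_\xi\|_{H^1(X)}\ge\e^{-CL}$ for a fixed concentric shell $X\Subset B'\setminus\overline B$.

Let $O_1\Subset O$ be a ball. The open set $G=B_R\setminus(K_0\cup\overline B)$ is connected. Interior propagation of smallness \cite{ARRV} provides $C>0$ and $\tau\in(0,1)$ such that
$$\|v\|_{H^1(X)}\le C\|v\|_{L^2(O_1)}^\tau\|v\|_{L^2(G)}^{1-\tau}$$
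for all solutions of $(\Delta+k^2)v=0$ in $G$. With \eqref{apriori}, this gives $\|v_\xi\|_{L^2(O_1)}\ge\e^{-CL}$.

Let $0\le\zeta\in C_c^\infty(O)$ equal $1$ on $O_1$, and put $f=\zeta v_\xi/\|\zeta v_\xi\|_{H^n}$. The denominator is $O(L^3)$ by interior regularity, so $\gamma\ge\e^{-CL}$. Proposition \ref{prop:trap}(a) gives a lower bound $\e^{-CL}$ at some time $t\ge L^L$. For large $L$, this proves \eqref{claim}.

\medskip\noindent
\textbf{Iteration.} Let $(O_n)$ list the balls with rational centre and radius whose closures miss $\overline{B_\re}$, each infinitely often. Start with $K^0=\emptyset$ and $\rho_1=\re/2$.

Suppose that the cloud $K^{n-1}$ misses $\overline{B_{\rho_n}}$. Apply the claim with $K_0=K^{n-1}$, $O=O_n$ and a ball $B'\Subset B_{\rho_n}\setminus\{0\}$. This gives a cloud $K^n=K^{n-1}\cup K_1$, a time $t_n$ and a function $f_n$. By Lemma \ref{lem:hom}(b), there is $\rho_{n+1}<\rho_n/2$ such that $\overline{B_{\rho_{n+1}}}$ misses $K^n$, and such that the strict inequality \eqref{claim} survives the addition of any compact subset of $\overline{B_{\rho_{n+1}}}$.

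The obstacle $K=\{0\}\cup\bigcup_nK^n$ therefore satisfies
$$\|\cos(t_nA_K)f_n\|_{L^2(O_n)}\ge t_n^{-1/n}\qquad\text{for all }n .$$
Fix a ball $O$ of the list. The functions $f_n$ with $O_n=O$ are bounded in the Fr\'echet space of smooth functions supported in $\overline O$. So for each $\theta>0$ the maps $f\mapsto t^\theta\one_O\cos(tA_K)f$, $t\ge1$, are not equicontinuous on this space. By the Banach--Steinhaus theorem, they are unbounded at a residual set of $f$. Intersect these sets over $\theta=1,1/2,1/3,\dots$. Every open ball outside $\overline{B_\re}$ contains the closure of a ball of the list, and the theorem follows. \qed

\begin{remark}
The proof of Theorem \ref{thm:hull}(b) used smoothness only through \eqref{burq}. For the obstacle of Theorem \ref{thm:single}, \eqref{burq} therefore fails in every shell around $\overline{B_\re}$. In particular, the exterior estimates of \cite{B02,CV} do not extend to general compact obstacles, however distant the cutoff.
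\end{remark}

\section{Long-time convergence of approximate models}\label{sec:error}
Let $K,K'\subset\overline{B_\re}$, and think of $K'$ as a model of $K$. Suppose that, for all admissible data,
\begin{equation}\label{finite}
\|u_K(t)-u_{K'}(t)\|_{L^2(\cO)}\le\eta\,(1+t),\qquad t\ge0 .
\end{equation}
Let $\mathcal S(\eta)$ be the supremum of the left-hand side over all $t\ge0$, all admissible data, and all pairs satisfying \eqref{finite}.

\begin{theorem}\label{thm:error}
As $\eta\to0$,
$$\mathcal S(\eta)=(\re/r)^{(1+o(1))\Lambda(1/\eta)} .$$
The lower bound already holds for pairs formed by a cloud and a slightly contracted copy of it.
\end{theorem}

\begin{proof}
Fix $\theta\in(0,1)$; we let $\theta\to0$ at the end.

\textbf{Upper bound.} For $t\le\eta^{\theta-1}$, the error is at most $2\eta^\theta$. For later times, Theorem \ref{thm:law} bounds each of the two fields by $(\re/r)^{(1-\theta+o(1))\Lambda(1/\eta)}$.

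\textbf{Lower bound.} Let $K$ be a cloud, $\tau\le1/2$ and $\lambda\in[1-\tau,1]$. The function $u_K(t/\lambda,x/\lambda)$ solves the wave equation outside $\lambda K$, and its data differ from $(u_0,v_0)$ by $O(\tau)$ in $H^1\times L^2$. Also, $\|w(\cdot/\lambda)-w\|_{L^2(B_R)}\le C\tau\|\nabla w\|$ for $w\in H^1(\R^3)$. Conservation of energy and \eqref{hardy} therefore give
\begin{equation}\label{dilate}
\|u_{\lambda K}(t)-u_K(t/\lambda)\|_{L^2(\cO)}\le C\tau,\qquad t\ge0 .
\end{equation}
Since $\|\partial_tu_K\|\le1$, the pair $(K,\lambda K)$ satisfies \eqref{finite} if $\tau=c\eta$, with $c$ independent of $K$. By \eqref{dilate} again,
\begin{equation}\label{flat}
\|u_K(t')-u_K(t)\|_{L^2(\cO)}\le\mathcal S(\eta)+C\tau,\qquad t\le t'\le(1+\tau)t .
\end{equation}

The primitive $W(t)=\int_0^tu_K=A^{-1}\sin(tA)u_0+A^{-2}(1-\cos tA)v_0$ is bounded in $L^2(\cO)$. Indeed, $\|\nabla W\|\le\|u_0\|+2\|A^{-1}v_0\|$, and $\|A^{-1}v_0\|\le2R\|v_0\|$ by \eqref{hardy} and duality. Averaging \eqref{flat} in $t'$ thus yields
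$$\cF_K(t)\le\mathcal S(\eta)+C\tau+\frac C{\tau t}.$$
Take $t=\tau^{-1-\theta}$ and the supremum over clouds. Theorem \ref{thm:law} gives $\mathcal S(\eta)\ge(\re/r)^{(1+\theta+o(1))\Lambda(1/\eta)}$.
\end{proof}

If $1+t$ is replaced by $(1+t)^q$ in \eqref{finite}, the same argument gives the upper bound with the exponent divided by $q$. By Lemma \ref{lem:hom}(a), the upper bound also holds when the model is an effective potential $0\le V\in C_c^\infty(B_\re)$.

\medskip\noindent
\textbf{The answer to the question in the title.} A scatterer of radius $\re$ can retain an energy $(\re/r)^{(1+o(1))\Lambda(t)}$ until time $t$, and no more. Consequently, convergence with an error bound that grows polynomially in time is always uniform in time. Its order, however, need not survive. At fixed $\re$, an error of order $\eta$ on bounded time intervals can later exceed any fixed power of $\eta$. In this sense, a temporal scale is intrinsic to the approximation of general clouds of particles with sources and receivers at a finite distance.

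\section{Discussion and extension of the results}
We have found the slowest decay that a three-dimensional sound-soft obstacle of a given size can produce, for data supported outside the enclosing ball. Several questions remain.

The terms $o(1)$ depend on $\re,r,R,m$, and we have not studied the joint limit $\re\to0$, $t\to\infty$. The extremal cloud in Theorem \ref{thm:law} depends on $t$, and we do not know whether one obstacle attains the sharp constant along a sequence of times. The best constant in Theorem \ref{thm:hull}(a) for a general convex set is also open.

Other settings require new arguments at specific places. In two dimensions, the low-frequency estimates and Lemma \ref{lem:restart} must be replaced. For sound-hard obstacles, Hardy's inequality and the heat kernel bound are no longer uniform in the shape.

\appendix
\section{Proof of Lemma \ref{lem:hom}}\label{app}
We follow \cite{CM}. For small $p>0$, place a closed ball of radius $\rho_z=p^3V(z)/(4\pi)$ at each $z\in p\mathbb Z^3$ with $V(z)>0$. These balls form a cloud $K_p\subset B'$. Let $\phi_z$ equal $1$ for $|x-z|\le\rho_z$, vanish for $|x-z|\ge p/2$, and be harmonic in between. Its Dirichlet energy is
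$$c_z=\frac{4\pi}{1/\rho_z-2/p}=p^3V(z)\big(1+O(p^2)\big).$$
Put $w_p=1-\sum_z\phi_z$. Then $1-w_p\to0$ strongly in $L^2$ and weakly in $H^1$. If $\psi\in H^1(\R^3)$ vanishes on $K_p$, Green's formula and Poincar\'e's inequality on the lattice cells give
\begin{equation}\label{strange}
\int\nabla w_p\cdot\nabla\psi=\sum_z\frac{c_z}{\pi p^2}\int_{|x-z|=p/2}\psi\,dS=\int V\psi+O(p)\|\psi\|_{H^1}.
\end{equation}

The functions $u_p=(H_{K_0\cup K_p}-i)^{-1}f$ are bounded in $H^1$. Along a subsequence they converge to some $u\in H^1_0(\R^3\setminus K_0)$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Test the equation for $u_p$ with $w_p\phi$, where $\phi\in C_c^\infty(\R^3\setminus K_0)$. By \eqref{strange},
$$\int\nabla u_p\cdot\nabla(w_p\phi)=\int w_p\nabla u_p\cdot\nabla\phi+\int\nabla w_p\cdot\nabla(\phi u_p)-\int u_p\nabla w_p\cdot\nabla\phi
\longrightarrow\int\nabla u\cdot\nabla\phi+\int Vu\phi .$$
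Hence $u=(H_V-i)^{-1}f$, and the whole family converges. The convergence is strong in $L^2$, because $\|u_p\|^2=\Im(u_p,f)\to\Im(u,f)=\|u\|^2$.

Extend $H_{K_0\cup K_p}$ by zero on $L^2(K_p)$. As $|K_p|\to0$, we have proved strong resolvent convergence on $L^2(\R^3\setminus K_0)$. This implies strong convergence of all bounded continuous functions of the operators \cite[Theorems VIII.19 and VIII.20]{RS}, and (a) follows.

The proof of (b) is the same, with $w_p$ replaced by $1$ and with test functions vanishing near the origin. These are dense in $H^1_0(\R^3\setminus K_0)$, since a point has zero capacity. \qed

\end{document}
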